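\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}\,}
\newcommand{\bP}{\mathbf{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Short Proofs of Non-Reconstruction on Regular Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bit is broadcast from the root of the $k$-ary tree, passing through a
$2\times2$ transition matrix $\bP$ on every edge. Martin showed that the bit
cannot be reconstructed from distant levels when
$k(\sqrt{p_{00}p_{11}}-\sqrt{p_{01}p_{10}})^2\leq1$, and that for the
hard-core model the reconstruction threshold exceeds $e-1$ for every $k$.
We give short, elementary proofs of both results. The first follows from
the triangle inequality in the plane, with the critical case and matrices
with zero entries included. The second follows from one use of Jensen's
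inequality, which also improves the constant $e-1$ to $e$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Branching random walk model}
\label{model}

Fix $k\geq1$ and a stochastic matrix $\bP=(p_{ij})_{i,j\in\{0,1\}}$, and let
$\TT^k$ be the infinite rooted tree with $k$ children at every node. Give the
root the value $i\in\{0,1\}$ with probability $\pi_i$. Working away from the
root, give each child of a node of value $i$ the value $j$ with probability
$p_{ij}$, independently of all other choices. It is customary to take
$(\pi_0,\pi_1)$ stationary for $\bP$, but our arguments apply to any choice.

Let $A_d$ be the conditional probability that the root has value $0$, given
the values at level $d$. By the Markov property, $A_d$ is also the conditional
probability given all the levels from $d$ onwards. It is thus a bounded
backwards martingale, and converges almost surely and in $L^1$ to a limit $A$.

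\medskip
\noindent\textit{Definition:} \textit{Reconstruction is impossible} if $A$ is
almost surely constant. In the opposite case \textit{reconstruction is
possible}.
\medskip

For symmetric $\bP$ with $p_{01}=p_{10}=\epsilon$, the threshold for
reconstruction is $k(1-2\epsilon)^2=1$ \cite{BRZ,Ioffe,EKPS}. For general
$\bP$, put
\[
\eta=\big(\sqrt{p_{00}p_{11}}-\sqrt{p_{01}p_{10}}\big)^2\in[0,1],
\]
which equals $(1-2\epsilon)^2$ in the symmetric case. The following result of
Martin \cite[Theorem 1]{Martin} sharpened a bound of Mossel and Peres
\cite{MP}.

\begin{theorem}
\label{general}
If $k\geq2$ and $k\eta\leq1$, then reconstruction is impossible. The same
holds if $k=1$ and $\eta<1$.
\end{theorem}

(The case $k=\eta=1$ has to be left out: $\bP$ is then a permutation matrix,
and every level determines the root.)

Martin's proof constructs an ordered coupling of two conditioned
log-likelihood ratios, and then maximises a derivative in the recursion that
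they satisfy. Later arguments use entropy. Formentin and K\"ulske \cite{FK}
obtain a criterion involving a variational constant for the symmetrised
relative entropy, and Gu and Polyanskiy \cite{GP} obtain one for mutual
information. The shortest earlier route to Theorem~\ref{general} that we know
is of this kind, and has three steps. One bounds the information about the
root by a percolation probability \cite{ES,PW}. One then uses the theorem of
Ahlswede and G\'acs \cite{AG} that relative entropy and $\chi^2$-divergence
have the same contraction coefficient. Finally one optimises over input
distributions to identify this coefficient as $\eta$.

The entropy methods extend to larger state spaces and can give sharper
criteria. Our aim is to show that Theorem~\ref{general} needs none of these
steps, and no coupling: it follows from a quadratic identity and the triangle
inequality.

\subsection{Hard-core model}
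\label{hardcore}

For $w>0$, consider the matrix and the parameter
\begin{equation}
\label{matrix}
\bP=\begin{pmatrix}\frac1{1+w}&\frac w{1+w}\\[2pt]1&0\end{pmatrix},
\qquad \lambda=w(1+w)^k.
\end{equation}
The nodes of value $1$ now form an independent set. Let $\lambda_c(k)$ be the
infimum of those $\lambda$ for which reconstruction is possible. Improving a
bound of Brightwell and Winkler \cite{BW}, Martin \cite[Theorem 2]{Martin}
proved that $\lambda_c(k)>e-1$ for every $k$. His argument needs a finer
property of the coupling than Theorem~\ref{general} does, together with a
concavity estimate. We prove a stronger statement.

\begin{theorem}
\label{hard}
For the matrix \eqref{matrix} and every $k\geq1$, reconstruction is impossible
whenever $\lambda<e$. In particular $\lambda_c(k)\geq e>e-1$.
\end{theorem}

For large $k$ much more is known. Bhatnagar, Sly and Tetali \cite{BST} showed
that $\lambda_c(k)\geq(\ln2-o(1))\ln^2k/(2\ln\ln k)$, by combining an
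asymptotic analysis of the first three levels with a second moment recursion.
The point of Theorem~\ref{hard} is that it covers every $k$.

The stationary chain with matrix \eqref{matrix}, run on the $(k+1)$-regular
tree, gives the simple invariant Gibbs measure of the hard-core model with
activity $\lambda$. This measure is extremal exactly when reconstruction is
impossible; see \cite[Section 1.2]{Martin}. So Theorem~\ref{hard} gives
extremality for all $k$ and all $\lambda<e$, including $\lambda=1$.

\subsection{Outline of proof}
\label{outline}

We compare the two distributions of level $d$ that arise from the two values
of the root. To pass from level $d$ to level $d+1$, one first mixes these
distributions according to the rows of $\bP$, and then takes $k$-fold
products. We measure their closeness by a quantity which is multiplicative
under products, so that only the mixing step needs an estimate. This quantity
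is the Bhattacharyya coefficient for Theorem~\ref{general}, and the second
moment of the likelihood ratio for Theorem~\ref{hard}. The two estimates are
proved in Section~\ref{mixtures} and iterated in Section~\ref{recurrences}.

Both quantities are classical. Following the Bhattacharyya coefficient through
a recursion is a standard technique of coding theory. For symmetric $\bP$,
Lemma~\ref{Blemma} below is essentially a case of the inequality
$Z^2\geq Z_1^2+Z_2^2-Z_1^2Z_2^2$ for the Bhattacharyya parameter at a parity
check, which is also proved by convexity; see \cite[Exercise 4.62]{RU} and
\cite{KU,WLVG}. Our lemma is an asymmetric version of that inequality, and it
produces exactly Martin's constant. Second moments have been used for
reconstruction in \cite{JM,BCMR,BST}, among other places. What
Lemma~\ref{Mlemma} adds is a closed recursion for the hard-core model that
contracts from the first level onwards. The proofs below do not rely on any of
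these works.

\section{Mixtures of two distributions}
\label{mixtures}

Let $q$ and $r$ be probability distributions on a finite set. We suppress the
variable of summation, and write $\|q-r\|=\sum|q-r|$. Define
\[
B(q,r)=\sum\sqrt{qr},\qquad M(q,r)=\sum\frac{r^2}{q}.
\]
We use $M(q,r)$ only when $r\ll q$, that is, when $r$ vanishes wherever $q$
does. Sums with $q$ in a denominator run over the support of $q$. Sums of
products factorise, so
\begin{equation}
\label{product}
B(q^{\otimes k},r^{\otimes k})=B(q,r)^k,\qquad
M(q^{\otimes k},r^{\otimes k})=M(q,r)^k.
\end{equation}
The Cauchy--Schwarz inequality gives
\begin{align}
\label{Bnorm}
\|q-r\|^2&\leq\sum\big(\sqrt q-\sqrt r\big)^2\,\sum\big(\sqrt q+\sqrt r\big)^2
=4\big(1-B(q,r)^2\big),\\
\label{Mnorm}
\|q-r\|^2&\leq\sum\frac{(r-q)^2}{q}=M(q,r)-1.
\end{align}
In particular $B\leq1\leq M$.

\begin{lemma}
\label{Blemma}
For any $\bP$, $q$ and $r$,
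\[
B\big(p_{00}q+p_{01}r,\;p_{10}q+p_{11}r\big)^2\geq1-\eta+\eta B(q,r)^2.
\]
\end{lemma}

\begin{proof}
Put $a=\sqrt{p_{00}p_{10}}$ and $b=\sqrt{p_{01}p_{11}}$, so that
$2ab+\eta=p_{00}p_{11}+p_{01}p_{10}$. Then for all $s,t$,
\begin{equation}
\label{identity}
(p_{00}s+p_{01}t)(p_{10}s+p_{11}t)=(as+bt)^2+\eta st.
\end{equation}
Hence $B(p_{00}q+p_{01}r,\,p_{10}q+p_{11}r)$ is the sum of the lengths of the
plane vectors $\big(aq+br,\sqrt{\eta qr}\big)$. By the triangle inequality it
is at least the length of their sum, which is the vector
$\big(a+b,\sqrt\eta\,B(q,r)\big)$. Finally $(a+b)^2=1-\eta$, by
\eqref{identity} with $s=t=1$.
\end{proof}

\begin{lemma}
\label{Mlemma}
If $w>0$ and $r\ll q$, then
\[
M\Big(\frac{q+wr}{1+w},\;q\Big)\leq(1+w)\Big(1-\frac{w}{1+wM(q,r)}\Big).
\]
\end{lemma}

\begin{proof}
Put $L=r/q$ on the support of $q$. The left side equals
\[
(1+w)\sum\frac{q}{1+wL}=(1+w)\Big(1-w\sum\frac{r}{1+wL}\Big).
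\]
Under $r$, the mean of $L$ is $M(q,r)$. Since $x\mapsto1/(1+wx)$ is convex on
$[0,\infty)$, Jensen's inequality shows that the last sum is at least
$1/(1+wM(q,r))$.
\end{proof}

\section{Recurrences for the level distributions}
\label{recurrences}

Let $q_d$ and $r_d$ be the distributions of the configuration at level $d$
when the root has value $0$ and $1$ respectively. Given the value of the root,
the $k$ subtrees below it are independent and identically distributed, so
\begin{equation}
\label{recursion}
q_{d+1}=(p_{00}q_d+p_{01}r_d)^{\otimes k},\qquad
r_{d+1}=(p_{10}q_d+p_{11}r_d)^{\otimes k}.
\end{equation}
The configuration at level $d$ has distribution $\pi_0q_d+\pi_1r_d$, and
Bayes' rule gives
\[
A_d-\pi_0=\frac{\pi_0\pi_1(q_d-r_d)}{\pi_0q_d+\pi_1r_d},
\]
evaluated at that configuration. Therefore
$\EE|A_d-\pi_0|=\pi_0\pi_1\|q_d-r_d\|$. If $\|q_d-r_d\|\to0$, it follows that
$A=\pi_0$ almost surely, and reconstruction is impossible.

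\subsection{General case}

Put $\delta_d=1-B(q_d,r_d)^2\in[0,1]$. By \eqref{recursion}, \eqref{product}
and Lemma~\ref{Blemma},
\begin{equation}
\label{GW}
\delta_{d+1}\leq1-(1-\eta\delta_d)^k.
\end{equation}
The right side is continuous and non-decreasing in $\delta_d$, so
$\delta=\limsup_d\delta_d$ satisfies $\delta\leq1-(1-\eta\delta)^k$.

Suppose that $\delta>0$; then also $\eta>0$. If $k\geq2$ and $k\eta\leq1$,
the strict form of Bernoulli's inequality gives
$\delta<k\eta\delta\leq\delta$. If $k=1$ and $\eta<1$, we get
$\delta\leq\eta\delta<\delta$. Both are absurd, so $\delta_d\to0$. By
\eqref{Bnorm}, $\|q_d-r_d\|\to0$, and Theorem~\ref{general} follows.
\hfill$\square$

\medskip

We remark that \eqref{GW}, taken with equality and started from $1$, is the
recursion for the probability $s_d$ that bond percolation with parameter
$\eta$ joins the root of $\TT^k$ to level $d$. So
$\|q_d-r_d\|\leq2\sqrt{s_d}$ for every $\bP$, $k$ and $d$. This parallels the
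percolation bound for relative entropy in \cite[Section 3]{PW}.

\subsection{Hard-core case}

For the matrix \eqref{matrix}, the recursion \eqref{recursion} reads
\[
q_{d+1}=\Big(\frac{q_d+wr_d}{1+w}\Big)^{\otimes k},\qquad
r_{d+1}=q_d^{\otimes k}.
\]
Thus for $d\geq1$ we have $r_d\ll q_d$, and $m_d=M(q_d,r_d)$ lies in
$[1,\infty)$. By \eqref{product} and Lemma~\ref{Mlemma},
$m_{d+1}\leq g(m_d)$, where
\[
g(m)=(1+w)^k(1-x)^k,\qquad x=\frac{w}{1+wm}.
\]
Note that $g(1)=1$ and $dx/dm=-x^2$. For $m\geq1$ we have
$0<x\leq w/(1+w)$, so that $x\leq w(1-x)$. Hence
\[
g'(m)=(1+w)^k\,kx^2(1-x)^{k-1}
\leq\lambda\,kx(1-x)^k
\leq\lambda\,kx\,e^{-kx}
\leq\frac{\lambda}{e}.
\]
Consequently
\[
m_{d+1}-1\leq\frac{\lambda}{e}\,(m_d-1)\qquad\text{for all }d\geq1.
\]
If $\lambda<e$, then $m_d\to1$. By \eqref{Mnorm}, $\|q_d-r_d\|\to0$, and
Theorem~\ref{hard} follows.
\hfill$\square$

\end{document}
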